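\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Lang}{\Lambda_{\mathsf{HP}}^{\mathsf p}}
\newcommand{\PCOH}{\mathbf{Pcoh}}
\newcommand{\Rp}{\mathbb R^{+}}
\newcommand{\One}{\mathbf 1}
\newcommand{\Pc}{\mathsf P}
\newcommand{\Sem}[1]{[\![#1]\!]}
\newcommand{\Web}[1]{|#1|}
\newcommand{\Mfin}{\mathcal M_{\mathrm{fin}}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\oc}{\mathord{!}}
\newcommand{\Rec}[2]{\mathsf{Rec}\,#1\cdot #2}
\newcommand{\App}[2]{\langle #1\rangle #2}
\newcommand{\IN}[1]{\mathsf{in}_{#1}}
\newcommand{\PR}[1]{\mathsf{pr}_{#1}}
\newcommand{\DER}{\mathsf{der}\,}
\newcommand{\FIX}{\mathsf{fix}\,}
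\newcommand{\FOLD}[1]{\mathsf{fold}(#1)}
\newcommand{\UNFOLD}[1]{\mathsf{unfold}(#1)}
\newcommand{\COIN}[1]{\mathsf{coin}(#1)}
\newcommand{\CASE}[5]{\mathsf{case}(#1,#2\cdot #3,#4\cdot #5)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cc}{\mathrm c}
\newcommand{\ww}{\mathrm w}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cur}{cur}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inj}{in}
\DeclareMathOperator{\copair}{case}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Full abstraction for probabilistic CBPV]
{A Short Proof of Full Abstraction for Probabilistic Call By Push Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ehrhard and Tasson proved that probabilistic coherence spaces are adequate
  and fully abstract for a probabilistic Call-By-Push-Value language with
  recursive types of arbitrary variance. We give a short proof of both
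  results. For adequacy, we multiply each reduction step by a factor $t<1$,
  which turns soundness into a contraction, and we let $t$ tend to $1$. For
  full abstraction, we show that no non-zero linear form vanishes on all the
  definable elements of a type, or on all its definable tests. The proof uses
  neither logical relations nor parameterized testing terms.
\end{abstract}

\maketitle

\section{Introduction}

Levy's \emph{Call-By-Push-Value}~\cite{Levy} separates values, which can be
copied and discarded, from computations, which have to be run. In the Linear
Logic reading of~\cite{Ehr16}, data types are coalgebras of the comonad $\oc$
and values are coalgebra morphisms. This separation suits probabilistic
programming, where copying a coin differs from copying the outcome of a toss.

Ehrhard and Tasson~\cite{ET} studied such a language, $\Lang$, with biased
coins, term fixpoints and recursive data types of arbitrary variance. They
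interpreted it in probabilistic coherence spaces~\cite{DE} and proved
\emph{full abstraction}: two closed terms have the same interpretation exactly
when they are observationally equivalent. This rests on their \emph{adequacy}
theorem, by which a closed term of unit type denotes its probability of
termination. We prove both theorems for the same language, the same model and
the same equivalence. From the literature we take only the construction of the
model, which is needed to state them.

\subsection*{Earlier proofs.}
The usual logical relation for adequacy cannot be defined by induction on
recursive types. The proof in~\cite{ET}, like the one for the untyped calculus
in~\cite{EPT11}, therefore follows the method of Pitts~\cite{Pitts}. It builds
a pair of relations by Tarski's theorem, proves a closure lemma for nearly
every term constructor, and uses a family of restriction operators to show
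that the two relations agree.

The proof of full abstraction in~\cite{ET} extends the one for probabilistic
PCF~\cite{EPT14,EPT18}. Each point of a web gets up to three testing terms,
which depend on numerical parameters. The parameters are shared out among the
subterms, and one coefficient of each resulting power series is computed by
mutual induction. The method has been carried over to quantum languages by
Clairambault and de~Visme~\cite{CdV} and by Tsukada and Asada~\cite{TA}. The
latter work is the closest to ours after~\cite{ET}. It covers recursive types
and organizes the argument around morphisms that are \emph{definable as a
coefficient} of a power series. It still works with parameterized families of
terms, and its adequacy proof controls duplications by means of explicit
substitutions.

\subsection*{Contents.}
Sections~\ref{sec:syntax} and~\ref{sec:model} recall the language and the
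model.

In Section~\ref{sec:adequacy} we deduce adequacy from soundness. We insert a
scalar $t\in(0,1]$ in the interpretation so that each reduction step costs a
factor $t$. Since a term of unit type denotes a number at most $1$, the
computations still running after $n$ steps contribute at most $t^n$. It
remains to let $n$ tend to infinity, and then $t$ to $1$.

Counting steps by scalars is not our idea. It appears in the weighted
relational models of Laird, Manzonetto, McCusker and Pagani~\cite{LMMP}, in
Ehrhard's computation of expected running times~\cite{Ehr19}, and in the
generating functions of Dal Lago, Fiorillo and Pistone~\cite{DFP}.
In~\cite{LMMP,Ehr19} the step counts are obtained from an adequacy theorem
proved beforehand. Here the deduction goes the other way, which to our
knowledge is new. Two related ideas are Escard\'o's use of delays to make
recursion contractive~\cite{Esc} and de~Carvalho's bound on execution time by
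the size of a relational derivation~\cite{dC}. Discounting itself is a
standard device for Markov chains.

In Section~\ref{sec:FA} we prove full abstraction. Say that a set of vectors
\emph{determines} a coordinate if every linear form vanishing on the set has
coefficient $0$ there. This property is preserved by tensor products, by
direct images and, for convex sets containing $0$, by promotion. These three
facts mention no syntax. They imply that the definable tests of a type
determine all its coordinates, and the theorem follows.

The few terms that we need are those of~\cite{EPT14,ET} with the parameters
removed. The extraction of a multilinear coefficient, which runs through the
whole induction in those papers, survives in Lemma~\ref{lem:prom} alone, as
the classical polarization argument. For linear quantum languages, where the
spaces have finite dimension, full abstraction has been obtained by linear
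algebra in~\cite{SV,HT}.

\subsection*{Further developments.}
Section~\ref{sec:adequacy} uses only the categorical equations, multiplication
by scalars, continuity and the bound at unit type. In particular it does not
use the fact that recursive types denote \emph{least} solutions. It would be
natural to try the same argument in models based on cones and in quantum
models. We do not do so here.

\section{Probabilistic Call By Push Value}\label{sec:syntax}

The \emph{positive} types $\phi,\psi$, the \emph{general} types $\sigma,\tau$,
the terms $M,N$ and the values $V,W$ of $\Lang$ are as follows, where
$i\in\{\ell,r\}$ and $p\in[0,1]\cap\mathbb Q$.
\begin{align*}
  \phi,\psi &::= \One \mid \oc\sigma \mid \phi\otimes\psi \mid \phi\oplus\psi
     \mid \zeta \mid \Rec\zeta\phi
  \qquad\qquad \sigma,\tau ::= \phi \mid \phi\multimap\sigma\\
  M,N &::= x \mid () \mid M^! \mid (M,N) \mid \IN iM \mid \FOLD M
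     \mid \lambda x^\phi M \mid \App MN \mid \DER M\\
  &\qquad \mid \PR iM \mid \CASE M{x_\ell}{N_\ell}{x_r}{N_r} \mid \UNFOLD M
     \mid \FIX x^{\oc\sigma}M \mid \COIN p\\
  V,W &::= x \mid () \mid M^! \mid (V,W) \mid \IN iV \mid \FOLD V
\end{align*}
A context $\Gamma$ assigns positive types to distinct variables. The typing
rules are in Figure~\ref{fig:typing}, and all types in typing judgments are
closed. From now on, terms are assumed to be well typed.

\begin{figure}[ht]
\small
\begin{gather*}
  \frac{}{\Gamma,x:\phi\vdash x:\phi}\qquad
  \frac{}{\Gamma\vdash():\One}\qquad
  \frac{}{\Gamma\vdash\COIN p:\One\oplus\One}\qquad
  \frac{\Gamma,x:\oc\sigma\vdash M:\sigma}
       {\Gamma\vdash\FIX x^{\oc\sigma}M:\sigma}\\[1ex]
  \frac{\Gamma,x:\phi\vdash M:\sigma}
       {\Gamma\vdash\lambda x^\phi M:\phi\multimap\sigma}\qquad
  \frac{\Gamma\vdash M:\phi\multimap\sigma\quad\Gamma\vdash N:\phi}
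       {\Gamma\vdash\App MN:\sigma}\qquad
  \frac{\Gamma\vdash M:\sigma}{\Gamma\vdash M^!:\oc\sigma}\qquad
  \frac{\Gamma\vdash M:\oc\sigma}{\Gamma\vdash\DER M:\sigma}\\[1ex]
  \frac{\Gamma\vdash M:\phi\quad\Gamma\vdash N:\psi}
       {\Gamma\vdash(M,N):\phi\otimes\psi}\qquad
  \frac{\Gamma\vdash M:\phi_\ell\otimes\phi_r}{\Gamma\vdash\PR iM:\phi_i}\qquad
  \frac{\Gamma\vdash M:\phi_i}{\Gamma\vdash\IN iM:\phi_\ell\oplus\phi_r}\\[1ex]
  \frac{\Gamma\vdash M:\phi_\ell\oplus\phi_r\quad
        \Gamma,x_\ell:\phi_\ell\vdash N_\ell:\sigma\quad
        \Gamma,x_r:\phi_r\vdash N_r:\sigma}
       {\Gamma\vdash\CASE M{x_\ell}{N_\ell}{x_r}{N_r}:\sigma}\\[1ex]
  \frac{\Gamma\vdash M:\phi[\Rec\zeta\phi/\zeta]}
       {\Gamma\vdash\FOLD M:\Rec\zeta\phi}\qquad
  \frac{\Gamma\vdash M:\Rec\zeta\phi}
       {\Gamma\vdash\UNFOLD M:\phi[\Rec\zeta\phi/\zeta]}
\end{gather*}
\caption{Typing rules}\label{fig:typing}
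\end{figure}

\subsection{Reduction rules}
The term $\COIN p$ reduces to $\IN\ell()$ with probability $p$ and to
$\IN r()$ with probability $1-p$. The other \emph{redexes} reduce with
probability $1$:
\begin{gather*}
  \DER(M^!)\to M\qquad \PR i(V_\ell,V_r)\to V_i\qquad
  \UNFOLD{\FOLD V}\to V\\
  \App{\lambda x^\phi M}V\to M[V/x]\qquad
  \FIX x^{\oc\sigma}M\to M[(\FIX x^{\oc\sigma}M)^!/x]\\
  \CASE{\IN iV}{x_\ell}{N_\ell}{x_r}{N_r}\to N_i[V/x_i].
\end{gather*}
If $N$ reduces to $N'$, then $F[N]$ reduces to $F[N']$ with the same
probability, for each \emph{frame}
\begin{align*}
  F &::= \DER\square \mid \App\square V \mid \App M\square \mid \PR i\square
   \mid (\square,M) \mid (V,\square) \mid \IN i\square\\
  &\qquad\mid \CASE\square{x_\ell}{N_\ell}{x_r}{N_r}
   \mid \FOLD\square \mid \UNFOLD\square.
\end{align*}
Reduction preserves types. By structural induction, a closed term is either a
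value or an abstraction, in which case we call it \emph{normal}, or can be
written in a unique way as $F_1[\cdots F_n[R]\cdots]$ with $n\geq0$ and $R$ a
redex. The only closed normal term of type $\One$ is $()$.

\subsection{Observational equivalence}
For closed terms $M$ and $M'$, let $\Red_{M,M'}$ be the probability that $M$
reduces to $M'$ in one step, normal terms being taken as absorbing states. The
matrix $\Red$ is stochastic. The probability of termination of
${}\vdash M:\One$ is the limit $\Red^\infty_{M,()}$ of the non-decreasing
sequence $\Red^n_{M,()}$. Two closed terms of type $\sigma$ are
\emph{observationally equivalent}, written $M_1\sim M_2$, if
\[
  \Red^\infty_{\App C{M_1^!},()}=\Red^\infty_{\App C{M_2^!},()}
  \qquad\text{whenever }{}\vdash C:\oc\sigma\multimap\One .
\]

\section{Probabilistic Coherence Spaces}\label{sec:model}

This section defines the model and lists the standard facts about it that we
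use.

\subsection{The linear category}
Let $I$ be a countable set. For $A\subseteq(\Rp)^I$, let $A^\perp$ be the set
of all $u'\in(\Rp)^I$ such that $\sum_au_au'_a\leq1$ for every $u\in A$. A
\emph{probabilistic coherence space} $X$ consists of a countable \emph{web}
$\Web X$ and a set $\Pc X=(\Pc X)^{\perp\perp}\subseteq(\Rp)^{\Web X}$ such
that $0<\sup_{u\in\Pc X}u_a<\infty$ for all $a\in\Web X$. A morphism
$f\in\PCOH(X,Y)$ is a non-negative matrix indexed by $\Web X\times\Web Y$
which maps $\Pc X$ into $\Pc Y$, where $(fu)_b=\sum_af_{a,b}u_a$. Composition
is the product of matrices.

We write $e_a$ for the basis vector at $a$, and $\Mfin(I)$ for the set of
finite multisets $[a_1,\dots,a_k]$ over $I$. For $u\in(\Rp)^I$ and
$v\in(\Rp)^J$ we put
\[
  (u\otimes v)_{(a,b)}=u_av_b,\qquad
  u^!_{[a_1,\dots,a_k]}=u_{a_1}\cdots u_{a_k}.
\]
Danos and Ehrhard~\cite{DE} proved that $\PCOH$ is a model of Linear Logic,
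with the following structure.
\begin{itemize}
\item $\Web\One=\{*\}$ and $\Pc\One=[0,1]$. Thus $\PCOH(\One,X)=\Pc X$, and a
  morphism $X\to\One$ is also a vector indexed by $\Web X$.
\item $\Web{X\otimes Y}=\Web{X\multimap Y}=\Web X\times\Web Y$, the set
  $\Pc(X\otimes Y)$ is the biorthogonal of the vectors $u\otimes v$, and
  $\Pc(X\multimap Y)=\PCOH(X,Y)$. On morphisms $\otimes$ is the Kronecker
  product, $\ev(f\otimes u)=fu$ and $\cur(f)_{c,(a,b)}=f_{(c,a),b}$.
\item The coproduct $X_\ell\oplus X_r$ has web $\{(i,a)\mid a\in\Web{X_i}\}$,
  with $\inj_ie_a=e_{(i,a)}$ and $\copair(f_\ell,f_r)_{(i,a),b}=(f_i)_{a,b}$.
\item $\Web{\oc X}=\Mfin(\Web X)$ and
  $\Pc(\oc X)=\{u^!\mid u\in\Pc X\}^{\perp\perp}$. The counit is
  $\der_{m,a}=\delta_{m,[a]}$, and $(\oc f)_{m,[b_1,\dots,b_k]}$ is the sum of
  the products $\prod_jf_{a_j,b_j}$ over all tuples $(a_1,\dots,a_k)$ such
  that $[a_1,\dots,a_k]=m$.
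\end{itemize}
We leave implicit the monoidal isomorphisms and the distributivity of
$\otimes$ over $\oplus$.

Each homset is of the form $A^\perp$. Hence it contains $0$, and it is closed
under multiplication by $t\in[0,1]$ and under entrywise suprema of
non-decreasing sequences. The entries of
\begin{equation}\label{eq:ops}
  tf,\qquad gf,\qquad f\otimes g,\qquad \cur(f),\qquad
  \copair(f,g),\qquad \oc f
\end{equation}
are sums of monomials in $t$ and in the entries of $f$ and $g$. By monotone
convergence, these operations are \emph{continuous}: they are monotone and
preserve suprema of non-decreasing sequences, jointly in all their arguments.

\subsection{The Eilenberg--Moore category}
The following holds in any model of Linear Logic~\cite{Mel,Ehr16}. The
category of $\oc$-coalgebras $(P,h_P)$ has coproduct $\oplus$, product
$\otimes$ and terminal object $\One$. We write $\pr_i$ for its projections.
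The diagonal $\cc_P:P\to P\otimes P$ and the terminal morphism
$\ww_P:P\to\One$ make $P$ a commutative comonoid. For \emph{arbitrary}
$f\in\PCOH(P,X)$ and $g\in\PCOH(P,Y)$, put
\[
  f\odot g=(f\otimes g)\,\cc_P:P\to X\otimes Y,\qquad
  f^!=\oc f\;h_P:P\to\oc X .
\]
The operation $\odot$ is associative and commutative with unit $\ww_P$. On
coalgebra morphisms it is the pairing of the product, so that
$\pr_\ell\odot\pr_r=\Id$. The promotion $f^!$ is a coalgebra morphism to the
cofree coalgebra $\oc X$, and $\der f^!=f$. Every coalgebra morphism
$s:Q\to P$ satisfies
\begin{equation}\label{eq:nat}
  (f\odot g)\,s=fs\odot gs,\qquad f^!s=(fs)^!,\qquad \ww_P\,s=\ww_Q .
\end{equation}

We need the concrete form of this structure in two cases. For $P=\One$, the
operation $\odot$ is $\otimes$ and the promotion of a vector $u$ is the vector
$u^!$ above. For $P=\oc X$,
\begin{equation}\label{eq:contr}
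  \cc_{m,(m_1,m_2)}=\delta_{m,m_1+m_2},\qquad \ww_m=\delta_{m,[\,]}.
\end{equation}

\subsection{Interpreting types and terms}\label{sec:interp}
A closed type $\sigma$ denotes a space $\Sem\sigma$, whose web we write
$\Web\sigma$. For a positive type this space is a coalgebra. The connectives
are interpreted by the operations above. The type $\Rec\zeta\phi$ denotes the
union of the chain obtained by iterating the interpretation of $\phi$,
starting from the coalgebra with empty web~\cite{DE,Ehr16,ET}. By
construction:
\begin{itemize}
\item $\Sem{\Rec\zeta\phi}$ and $\Sem{\phi[\Rec\zeta\phi/\zeta]}$ are the same
  coalgebra;
\item the points of $\Web\sigma$ are finite trees, built from $*$ by forming
  pairs $(a,b)$, tagged points $(i,a)$ and finite multisets;
\item a type $\Rec{\zeta_1}{\cdots\Rec{\zeta_n}{\zeta_j}}$ has an empty web.
\end{itemize}

A context $\Gamma$ denotes the product $\Sem\Gamma$ of the coalgebras of its
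types. For $t\in(0,1]$ and $\Gamma\vdash M:\sigma$, Figure~\ref{fig:sem}
defines $\Sem M_t\in\PCOH(\Sem\Gamma,\Sem\sigma)$. The interpretation
of~\cite{ET} is
\[
  \Sem M=\Sem M_1 .
\]
The other values of $t$ serve only in Section~\ref{sec:adequacy}. In the
clause for $\mathsf{fix}$, the map $\Phi_t$ is continuous, so the supremum
exists and is a fixpoint of $\Phi_t$.

\begin{figure}[ht]
\begin{align*}
  \Sem{x}_t&=\pr_x &
  \Sem{()}_t&=\ww\\
  \Sem{M^!}_t&=(\Sem M_t)^! &
  \Sem{\DER M}_t&=t\,\der\Sem M_t\\
  \Sem{(M,N)}_t&=\Sem M_t\odot\Sem N_t &
  \Sem{\PR iM}_t&=t\,\pr_i\Sem M_t\\
  \Sem{\FOLD M}_t&=\Sem M_t &
  \Sem{\UNFOLD M}_t&=t\,\Sem M_t\\
  \Sem{\lambda x^\phi M}_t&=\cur(\Sem M_t) &
  \Sem{\App MN}_t&=t\,\ev(\Sem M_t\odot\Sem N_t)\\
  \Sem{\IN iM}_t&=\inj_i\Sem M_t &
  \Sem{\COIN p}_t&=t\,\bigl(p\,e_{(\ell,*)}+(1-p)\,e_{(r,*)}\bigr)\,\ww
\end{align*}
\vspace{-4ex}
\begin{gather*}
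  \Sem{\CASE M{x_\ell}{N_\ell}{x_r}{N_r}}_t
    =t\,\copair(\Sem{N_\ell}_t,\Sem{N_r}_t)\,(\Id\odot\Sem M_t)\\
  \Sem{\FIX x^{\oc\sigma}M}_t=\sup_j\Phi_t^j(0)
    \qquad\text{where}\quad\Phi_t(f)=t\,\Sem M_t\,(\Id\odot f^!)
\end{gather*}
\caption{Interpretation of terms, with discount factor $t$}\label{fig:sem}
\end{figure}

\section{Adequacy}\label{sec:adequacy}

On closed terms of type $\One$, the interpretation and the probability of
termination both solve the linear system $z_M=\sum_{M'}\Red_{M,M'}z_{M'}$ with
$z_{()}=1$. The difficulty is that this system has many bounded solutions: it
does not fix the value of a looping term. Multiplying the equations of the
non-normal terms by $t<1$ leaves only one bounded solution. We show that
$\Sem M_t$ solves this discounted system and that it tends to $\Sem M$.

\subsection{Discounted soundness}
In Figure~\ref{fig:sem} the factor $t$ sits on the constructs that can be the
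root of a redex. It does not affect the constructors of values, and so the
usual substitution lemma holds.

\begin{lemma}\label{lem:subst}
  Let $x_1:\phi_1,\dots,x_k:\phi_k\vdash M:\sigma$ and let
  $\Delta\vdash V_j:\phi_j$ be values. Then each $\Sem{V_j}_t$ is a coalgebra
  morphism, and
  \[
    \Sem{M[V_1/x_1,\dots,V_k/x_k]}_t=\Sem M_t\,s
    \qquad\text{where }s=\Sem{V_1}_t\odot\dots\odot\Sem{V_k}_t .
  \]
\end{lemma}
\begin{proof}
  Values are interpreted by projections, $\ww$ and promotions, combined by
  pairings and injections. Hence they denote coalgebra morphisms, and $s$ is
  one too.

  The equation is proved by induction on $M$. For a variable it reads
  $\Sem{V_j}_t=\pr_{x_j}s$. The other clauses of Figure~\ref{fig:sem} commute
  with precomposition by $s$, by~\eqref{eq:nat} and the identities
  \begin{gather*}
    (tf)s=t(fs),\qquad \cur(g)\,s=\cur(g\,(s\otimes\Id)),\qquad
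    (\Id\odot f)\,s=(s\otimes\Id)(\Id\odot fs),\\
    \copair(g_\ell,g_r)(s\otimes\Id)
      =\copair(g_\ell(s\otimes\Id),g_r(s\otimes\Id)).
  \end{gather*}
  For $\mathsf{fix}$, apply them to each iterate $\Phi_t^j(0)$ and take the
  supremum. Under a binder $y$ we use the inductive hypothesis for
  $(V_1,\dots,V_k,y)$. The morphism of this tuple is $s\otimes\Id$, provided
  that adding $y$ to the context of $V_j$ precomposes $\Sem{V_j}_t$ with the
  projection onto $\Sem\Delta$. This is clear when the $V_j$ are variables. So
  we run the induction first in that case, which proves the proviso for all
  terms, and then in general.
\end{proof}

\begin{lemma}\label{lem:sound}
  If $M$ is closed and not normal, then
  $\Sem M_t=t\sum_{M'}\Red_{M,M'}\Sem{M'}_t$.
\end{lemma}
\begin{proof}
  For $M=\COIN p$ this is the definition. For the other redexes, using
  Lemma~\ref{lem:subst} and writing $R=\FIX x^{\oc\sigma}N$, we have
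  \begin{align*}
    \Sem{\DER(N^!)}_t&=t\,\der\,(\Sem N_t)^!=t\,\Sem N_t\\
    \Sem{\PR i(V_\ell,V_r)}_t
      &=t\,\pr_i(\Sem{V_\ell}_t\odot\Sem{V_r}_t)=t\,\Sem{V_i}_t\\
    \Sem{\UNFOLD{\FOLD V}}_t&=t\,\Sem V_t\\
    \Sem{\App{\lambda x^\phi N}V}_t&=t\,\Sem N_t\Sem V_t=t\,\Sem{N[V/x]}_t\\
    \Sem{\CASE{\IN iV}{x_\ell}{N_\ell}{x_r}{N_r}}_t
      &=t\,\Sem{N_i}_t\Sem V_t=t\,\Sem{N_i[V/x_i]}_t\\
    \Sem R_t=\Phi_t(\Sem R_t)&=t\,\Sem N_t(\Sem R_t)^!=t\,\Sem{N[R^!/x]}_t .
  \end{align*}
  Finally, let $F$ be a closed frame. Its hole lies under no promotion and no
  binder, and Figure~\ref{fig:sem} shows that $\Sem{F[N]}_t$ is a linear
  function of $\Sem N_t$. So the equation passes from a non-normal term $N$ to
  $F[N]$.
\end{proof}

\subsection{Removing the discount}

\begin{lemma}\label{lem:cont}
  If $(t_n)$ increases to $1$, then for every term $M$ the sequence
  $\Sem M_{t_n}$ is non-decreasing, with supremum $\Sem M$.
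\end{lemma}
\begin{proof}
  By induction on $M$, since the clauses of Figure~\ref{fig:sem} are built
  from fixed morphisms and the continuous operations~\eqref{eq:ops}. For
  $\mathsf{fix}$, an inner induction on $j$ shows that $\Phi_{t_n}^j(0)$ is
  non-decreasing in $n$ with supremum $\Phi_1^j(0)$. Then we exchange the
  suprema over $n$ and $j$.
\end{proof}

\begin{theorem}[Adequacy]\label{th:adequacy}
  If ${}\vdash M:\One$, then $\Sem M=\Red^\infty_{M,()}$.
\end{theorem}
\begin{proof}
  We claim that, for all $n\geq0$, all $t\in(0,1]$ and all ${}\vdash M:\One$,
  \begin{equation}\label{eq:squeeze}
    t^n\,\Red^n_{M,()}\ \leq\ \Sem M_t\ \leq\ \Red^n_{M,()}+t^n .
  \end{equation}
  We argue by induction on $n$. If $M=()$, then $\Red^n_{M,()}=\Sem M_t=1$ and
  the claim is clear. Otherwise $M$ is not normal. For $n=0$ the claim says
  that $\Sem M_t$ belongs to $\Pc\One=[0,1]$. To pass from $n$ to $n+1$,
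  multiply the inequalities for $M'$ by $t\,\Red_{M,M'}$ and sum over $M'$.
  Since $\Red$ is stochastic, Lemma~\ref{lem:sound} gives
  \[
    t^{n+1}\Red^{n+1}_{M,()}\leq\Sem M_t\leq t\,\Red^{n+1}_{M,()}+t^{n+1},
  \]
  and the claim follows.

  Let $n$ tend to infinity in~\eqref{eq:squeeze}. The left inequality with
  $t=1$ gives $\Red^\infty_{M,()}\leq\Sem M$. The right one gives
  $\Sem M_t\leq\Red^\infty_{M,()}$ for all $t<1$, and so
  $\Sem M\leq\Red^\infty_{M,()}$ by Lemma~\ref{lem:cont}.
\end{proof}

\begin{remark}
  Here is how the argument treats a loop caused by a recursive type. Take
  $\phi=\Rec\zeta{\oc(\zeta\multimap\One)}$,
  $N=\lambda x^\phi\App{\DER\UNFOLD x}x$ and $M=\App N{\FOLD{N^!}}$. The term
  $M$ reduces to itself in three steps. Ordinary soundness only gives
  $\Sem M=\Sem M$. Lemma~\ref{lem:sound} gives $\Sem M_t=t^3\Sem M_t$, so
  $\Sem M_t=0$ for $t<1$, and $\Sem M=0$ in the limit.
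\end{remark}

\section{Full Abstraction}\label{sec:FA}

\subsection{Outline of the proof}
If $M_1\sim M_2$, then by adequacy $\Sem{M_1}-\Sem{M_2}$, seen as a linear
form, vanishes on every definable linear test. We must show that such a form
is zero. Testing a function requires arguments, so we prove at the same time
that a form vanishing on all definable elements is zero. We proceed one
coordinate at a time. Coordinates are finite trees, which allows an induction
even at recursive types.

\subsection{Determined coordinates}
In this subsection $I$ and $J$ are arbitrary countable sets,
$D\subseteq(\Rp)^I$ and $E\subseteq(\Rp)^J$.

\begin{definition}
  A family $f\in\mathbb R^I$ \emph{annihilates} $D$ if, for every $u\in D$,
  the series $\sum_af_au_a$ converges absolutely and has sum $0$. The set $D$
  \emph{determines} $a\in I$ if $f_a=0$ for every $f$ that annihilates $D$.
\end{definition}

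If $D$ determines $a$, then so does any larger set. We apply operations on
vectors to sets elementwise, so that for instance
$D\otimes E=\{u\otimes v\mid u\in D,\ v\in E\}$.

\begin{lemma}\label{lem:tens}
  If $D$ determines $a$ and $E$ determines $b$, then $D\otimes E$ determines
  $(a,b)$.
\end{lemma}
\begin{proof}
  Let $I_0$ be the set of all $a'$ such that $u_{a'}>0$ for some $u\in D$. It
  contains $a$, since otherwise $e_a$ would annihilate $D$. Let $f$ annihilate
  $D\otimes E$ and fix $v\in E$. For $a'\in I_0$ the series
  $g_{a'}=\sum_{b'}f_{(a',b')}v_{b'}$ converges absolutely. Put $g_{a'}=0$
  outside $I_0$. By Fubini's theorem $g$ annihilates $D$, so $g_a=0$. As $v$
  was arbitrary, $(f_{(a,b')})_{b'\in J}$ annihilates $E$. Hence
  $f_{(a,b)}=0$.
\end{proof}

Consequently, if $D$ determines $a_1,\dots,a_k$, then
$D^{\otimes k}\subseteq(\Rp)^{I^k}$ determines $(a_1,\dots,a_k)$. This
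includes the case $k=0$, where $D^{\otimes0}=\{1\}$.

Given a map $\pi:I\to J$ with finite fibers, the \emph{direct image} of
$u\in(\Rp)^I$ is defined by $(\pi u)_b=\sum_{\pi(a)=b}u_a$.

\begin{lemma}\label{lem:image}
  If $D$ determines $a$, then $\pi D$ determines $\pi(a)$.
\end{lemma}
\begin{proof}
  If $f$ annihilates $\pi D$, then $f\circ\pi$ annihilates $D$.
\end{proof}

Call $D$ \emph{subconvex} if it contains $0$ and contains $pu+(1-p)v$ for all
$u,v\in D$ and $p\in[0,1]\cap\mathbb Q$. It is then closed under finite linear
combinations with non-negative rational coefficients of sum at most $1$.

\begin{lemma}\label{lem:prom}
  If $D$ is subconvex and determines $a_1,\dots,a_k$, then $D^!$ determines
  $[a_1,\dots,a_k]$.
\end{lemma}
\begin{proof}
  For $k=0$, note that $D^!$ contains $0^!=e_{[\,]}$. Assume that $k\geq1$,
  let $f$ annihilate $D^!$ and let $u^1,\dots,u^k\in D$. Consider
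  \[
    G(y_1,\dots,y_k)=\sum_{m\in\Mfin(I)}f_m\,(y_1u^1+\dots+y_ku^k)^!_m .
  \]
  For $m=[b_1,\dots,b_n]$, the factor of $f_m$ is the polynomial
  $\prod_{j=1}^n\sum_{i=1}^ky_iu^i_{b_j}$, whose coefficients are
  non-negative. At a rational point of the cube $[0,1/k]^k$ we have
  $\sum_iy_iu^i\in D$, so the series converges absolutely there, with sum $0$.
  Absolute convergence at $(1/k,\dots,1/k)$ allows us to expand $G$ as a power
  series that converges absolutely and uniformly on the cube. By continuity
  $G$ vanishes on the whole cube, so all its coefficients are zero.

  The monomial $y_1\cdots y_k$ occurs in the above polynomial only if $n=k$,
  and its coefficient is then
  $\sum_{\rho\in\mathfrak S_k}\prod_iu^i_{b_{\rho(i)}}$. Each enumeration of
  $m$ comes from $m!=\prod_bm(b)!$ permutations $\rho$. The coefficient of
  $y_1\cdots y_k$ in $G$ is therefore the absolutely convergent sum
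  \[
    \sum_{(b_1,\dots,b_k)\in I^k}g_{(b_1,\dots,b_k)}\,
      u^1_{b_1}\cdots u^k_{b_k},
    \qquad\text{where }
    g_{(b_1,\dots,b_k)}=[b_1,\dots,b_k]!\;f_{[b_1,\dots,b_k]} .
  \]
  So $g$ annihilates $D^{\otimes k}$. By Lemma~\ref{lem:tens} we get
  $g_{(a_1,\dots,a_k)}=0$, that is, $f_{[a_1,\dots,a_k]}=0$.
\end{proof}

\subsection{Definable elements and tests}
With a closed type $\sigma$ we associate two subsets of $(\Rp)^{\Web\sigma}$,
its \emph{definable elements} and its \emph{definable tests}:
\begin{align*}
  \cD(\sigma)&=\{\Sem M\mid{}\vdash M:\sigma\},\\
  \cT(\sigma)&=\{u'\in\PCOH(\Sem\sigma,\One)\mid
     u'\der=\Sem T\text{ for some }x:\oc\sigma\vdash T:\One\}.
\end{align*}

We have $\Sem{\App{\lambda y^\phi N}M}=\Sem N(\Id\odot\Sem M)$. By
Lemma~\ref{lem:subst}, this has the following two special cases.
\begin{itemize}
\item If $M$ has type $\One$, put $M;N=\App{\lambda y^\One N}M$ with $y$
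  fresh. Then $\Sem{M;N}=\Sem M\odot\Sem N$.
\item If $y:\phi\vdash N:\sigma$ denotes $g$, then $\App{\lambda y^\phi N}M$
  denotes $g\,\Sem M$.
\end{itemize}
We use the second case twice. First, to prove that $u'\in\cT(\phi)$ for a
\emph{positive} type $\phi$, it suffices to find $y:\phi\vdash N:\One$ which
denotes $u'$, since we can then take $T=\App{\lambda y^\phi N}{\DER x}$.
Second, given $u'\in\cT(\sigma)$, choose a witness $T$ and put
$u'\{M\}=\App{\lambda x^{\oc\sigma}T}{M^!}$ for any $\Gamma\vdash M:\sigma$.
Then
\begin{equation}\label{eq:test}
  \Sem{u'\{M\}}=u'\der\Sem M^!=u'\,\Sem M .
\end{equation}

The next lemma uses direct images along the maps $\iota_i(a)=(i,a)$ and
$\mu_k(a_1,\dots,a_k)=[a_1,\dots,a_k]$.

\begin{lemma}\label{lem:closure}
  Each set $\cD(\sigma)$ is subconvex. Moreover, for $i\in\{\ell,r\}$ and
  $k\geq0$,
  \begin{align*}
    \{1\}&\subseteq\cD(\One) &
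    \{1\}&\subseteq\cT(\One)\tag{a}\\
    \cD(\phi)\otimes\cD(\psi)&\subseteq\cD(\phi\otimes\psi) &
    \cT(\phi)\otimes\cT(\psi)&\subseteq\cT(\phi\otimes\psi)\tag{b}\\
    \cT(\phi)\otimes\cD(\tau)&\subseteq\cD(\phi\multimap\tau) &
    \cD(\phi)\otimes\cT(\tau)&\subseteq\cT(\phi\multimap\tau)\tag{c}\\
    \iota_i\,\cD(\phi_i)&\subseteq\cD(\phi_\ell\oplus\phi_r) &
    \iota_i\,\cT(\phi_i)&\subseteq\cT(\phi_\ell\oplus\phi_r)\tag{d}\\
    \cD(\tau)^!&\subseteq\cD(\oc\tau) &
    \mu_k\bigl(\cT(\tau)^{\otimes k}\bigr)&\subseteq\cT(\oc\tau)\tag{e}\\
    \cD(\phi[\Rec\zeta\phi/\zeta])&\subseteq\cD(\Rec\zeta\phi) &
    \cT(\phi[\Rec\zeta\phi/\zeta])&\subseteq\cT(\Rec\zeta\phi).\tag{f}
  \end{align*}
\end{lemma}
\begin{proof}
  Let $M$ and $N$ be closed terms denoting $u$ and $v$, and let $u'$, $v'$,
  $u'_1,\dots,u'_k$ be definable tests, all of the appropriate types. The term
  $\Omega=\FIX x^{\oc\sigma}\DER x$ denotes $0$, and $\CASE{\COIN p}zMzN$
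  denotes $pu+(1-p)v$. So $\cD(\sigma)$ is subconvex.

  The inclusions are witnessed by the following terms. In the right column $y$
  has the positive type under test, and $x$ has type
  $\oc(\phi\multimap\tau)$. In~(d) we take $i=\ell$, the other case being
  symmetric.
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{c@{\qquad}l@{\qquad\qquad}l}
    &\text{element}&\text{test}\\\hline
    \text{(a)}&() & y\\
    \text{(b)}&(M,N) & u'\{\PR\ell y\};v'\{\PR ry\}\\
    \text{(c)}&\lambda y^\phi(u'\{y\};N) & v'\{\App{\DER x}M\}\\
    \text{(d)}&\IN\ell M & \CASE yz{u'\{z\}}z\Omega\\
    \text{(e)}&M^! & u'_1\{\DER y\};\dots;u'_k\{\DER y\};()\\
    \text{(f)}&\FOLD M & u'\{\UNFOLD y\}
  \end{array}
  \]
  Five entries need a computation, in which we use~\eqref{eq:test}. The others
  are read off Figure~\ref{fig:sem}.
  \begin{itemize}
  \item The test in~(b) denotes
    $(u'\pr_\ell)\odot(v'\pr_r)=(u'\otimes v')(\pr_\ell\odot\pr_r)
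    =u'\otimes v'$.
  \item The body of the element in~(c) denotes
    $u'\odot(v\,\ww)=(u'\otimes v)(\Id\odot\ww)$. Since $\Id\odot\ww=\Id$, its
    entry at $(a,b)$ is $u'_av_b$.
  \item The test in~(c) denotes
    $v'\ev(\der\odot\,(u\,\ww))=v'\ev(\Id\otimes u)\der$, and the entry of
    $v'\ev(\Id\otimes u)$ at $(a,b)$ is $u_av'_b$.
  \item The test in~(d) denotes $\copair(u',0)(\ww\odot\Id)=\copair(u',0)$,
    which is $\iota_\ell u'$.
  \item The test in~(e) denotes
    $(u'_1\der)\odot\dots\odot(u'_k\der)\odot\ww$. By~\eqref{eq:contr}, its
    entry at $m$ is the sum of the products $\prod_j(u'_j)_{a_j}$ over all
    tuples such that $[a_1,\dots,a_k]=m$. So it is
    $\mu_k(u'_1\otimes\dots\otimes u'_k)$.\qedhere
  \end{itemize}
\end{proof}

\begin{lemma}\label{lem:main}
  For every closed type $\sigma$ and every $a\in\Web\sigma$, both
  $\cD(\sigma)$ and $\cT(\sigma)$ determine $a$.
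\end{lemma}
\begin{proof}
  We argue by induction on the finite tree $a$, for all types at once. The
  letters refer to Lemma~\ref{lem:closure}.

  Suppose that $\sigma=\Rec{\zeta_1}{\cdots\Rec{\zeta_n}\psi}$, where $\psi$
  does not start with $\mathsf{Rec}$. Since $\Web\sigma$ is not empty, $\psi$
  is not a variable. So $n$ unfoldings turn $\sigma$ into a type which has the
  same web and does not start with $\mathsf{Rec}$. By~(f) it suffices to treat
  that type. This leaves four cases.
  \begin{itemize}
  \item If $\sigma=\One$, use~(a).
  \item If $\sigma$ is $\phi\otimes\psi$ or $\phi\multimap\tau$, then
    $a=(b,c)$. Use the inductive hypothesis for $b$ and $c$,
    Lemma~\ref{lem:tens}, and~(b) or~(c).
  \item If $\sigma=\phi_\ell\oplus\phi_r$, then $a=\iota_i(b)$. Use the
    inductive hypothesis for $b$, Lemma~\ref{lem:image} and~(d).
  \item If $\sigma=\oc\tau$, then $a=[b_1,\dots,b_k]$, and by inductive
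    hypothesis $\cD(\tau)$ and $\cT(\tau)$ determine each $b_j$. Then
    $\cD(\tau)^!$ determines $a$ by Lemma~\ref{lem:prom}, and
    $\mu_k(\cT(\tau)^{\otimes k})$ determines $a$ by Lemmas~\ref{lem:tens}
    and~\ref{lem:image}. Conclude by~(e).\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}[Full Abstraction]
  Let ${}\vdash M_1:\sigma$ and ${}\vdash M_2:\sigma$. Then $M_1\sim M_2$ if
  and only if $\Sem{M_1}=\Sem{M_2}$.
\end{theorem}
\begin{proof}
  If $\Sem{M_1}=\Sem{M_2}$, then $\Sem{\App C{M_1^!}}=\Sem{\App C{M_2^!}}$ for
  every $C$, and $M_1\sim M_2$ by Theorem~\ref{th:adequacy}.

  Conversely, assume that $M_1\sim M_2$ and let $u'\in\cT(\sigma)$. The terms
  $u'\{M_1\}$ and $u'\{M_2\}$ are $\App C{M_1^!}$ and $\App C{M_2^!}$ for the
  same closed term $C$. By Theorem~\ref{th:adequacy} and~\eqref{eq:test}, the
  numbers $u'\Sem{M_1}$ and $u'\Sem{M_2}$ of $[0,1]$ are equal. Hence
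  $\Sem{M_1}-\Sem{M_2}$ annihilates $\cT(\sigma)$, and it is zero by
  Lemma~\ref{lem:main}.
\end{proof}

\end{document}
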